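\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\area}{area}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Regular Neighborhoods of Almost Invariant Sets\\ in Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebraic regular neighborhoods have been constructed for almost invariant sets that have finitely generated stabilizers or come from splittings, subject to a sandwiching hypothesis. We consider any finite family of nontrivial almost invariant sets in any group. When the family has more than one cross-connected component, we show that there are exactly two obstructions to a nontrivial regular neighborhood: the family may be trivial on every finitely generated subgroup, or it may sandwich an action on a line. The same two obstructions govern very good position, and they determine when intersection number zero yields a splitting. Along the way we prove that crossing is symmetric in every group.
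\end{abstract}

\tableofcontents

\section{History}

An almost invariant subset of a group plays the part of an immersed hypersurface, and a splitting plays the part of an embedded one. For hypersurfaces one can remove inessential intersections and then take a regular neighborhood of what remains. This paper determines when the algebraic versions of these steps can be carried out.

\subsection{Finitely Generated Groups}

Scott~\cite{Scott} proved that crossing of almost invariant sets is symmetric in a finitely generated group. Suppose that the stabilizers of the sets are finitely generated too. Then a set with self-intersection number zero yields a splitting, and splittings with intersection number zero are compatible~\cite{SS00}. A finite family has a unique algebraic regular neighborhood~\cite{SS03,SSerr}. A family in good position can be put in very good position, by a refinement~\cite{NSSS} of Sageev's cubing~\cite{Sageev}. Related constructions are Guirardel's core of two trees~\cite{Gui}, the description of regular neighborhoods by Guirardel and Levitt~\cite{GL}, and panel collapse~\cite{HT}.

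\subsection{Beyond Finite Generation}

Lassonde~\cite{Las} removed all finite generation assumptions for sets that come from splittings. For these she proved symmetry of crossing. Under a sandwiching hypothesis taken from~\cite{SSerr}, she also obtained compatibility, very good position, and regular neighborhoods. When the ambient group is finitely generated, she also allowed sets with finitely generated stabilizers into the family.

Scott and Swarup~\cite{SS25} later extended the theory to adapted sets in relatively finitely generated groups. Their result on very good position \cite[Lemma~8.13]{SS25} again assumes good position and sandwiching, and it assumes that each set over a non-finitely generated subgroup comes from a splitting. The recent preprint~\cite{Krop} on Kropholler's conjecture does allow an arbitrary subgroup $H$ of a finitely generated group. It obtains a splitting from the different hypothesis $HXH=X$, and we do not use it.

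\subsection{Least Area}

Least area surfaces intersect as little as possible~\cite{FHS}. The combinatorial counterpart of the exchange argument behind this is submodularity of cuts, familiar from Dunwoody's work~\cite{Dun}. We apply it on the set of translates of our almost invariant sets, where it needs no finite generation.

\section{What Is Proved Here}

The terms used below are defined in Section~\ref{prelim}. Throughout the paper $G$ is any group, $X_1,\dots,X_n$ are nontrivial almost invariant subsets of $G$ over any subgroups, and $\Sigma$ is the set of all translates of the $X_j$ and their complements. Consider two conditions.
\begin{itemize}
\item[(O1)] Every $X_j$ is locally trivial.
\item[(O2)] There are $A,B\in\Sigma$ and a linear splitting $Z$ with $A\le Z\le B$.
\end{itemize}
The first cannot hold if $G$ is finitely generated, or if some $X_j$ is a splitting. The second requires $G$ to map onto $\ZZ$ or onto the infinite dihedral group $D_\infty$.

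\begin{thm}\label{main}
Suppose that $\Sigma$ has at least two cross-connected components. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma$ has an algebraic regular neighborhood that is not a single vertex.
\item[(b)] There is a minimal $G$-tree, not a single vertex, in which each member of $\Sigma$ is enclosed by a vertex.
\item[(c)] The $X_j$ can be put in very good position.
\item[(d)] Neither \textup{(O1)} nor \textup{(O2)} holds.
\end{enumerate}
When these hold, the algebraic regular neighborhood is unique.
\end{thm}

If there is only one component, then either a single vertex is a regular neighborhood, or $X_1$ is locally trivial or equivalent to a linear splitting (Proposition~\ref{one}). So if $G$ is finitely generated and maps onto neither $\ZZ$ nor $D_\infty$, \emph{every} finite family has a regular neighborhood. Families of splittings that satisfy sandwiching and have at least two components satisfy (d); see Section~\ref{zero}.

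\begin{cor}\label{split}
Suppose that no two members of $\Sigma$ cross.
\begin{enumerate}
\item If $\Sigma$ has at least two components, then its members are, up to equivalence, the half-tree sets of a minimal $G$-tree if and only if neither \textup{(O1)} nor \textup{(O2)} holds.
\item The set $X_1$ is equivalent to a splitting if and only if it is not locally trivial and there is no dihedral linear splitting $Z$ with $X_1<Z$ or $X_1^*<Z$.
\end{enumerate}
\end{cor}

Thus in a finitely generated group with no quotient $D_\infty$, every nontrivial $H$-almost invariant set of self-intersection number zero gives a splitting over a subgroup commensurable with $H$, whatever $H$ is. Example~\ref{lamp} shows that the dihedral exception occurs.

For one component, (d) need not imply (c), by Example~\ref{free}. We have no list of obstructions to very good position in that case, but the following criterion holds for any number of components.

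\begin{thm}\label{vgp}
The $X_j$ can be put in very good position if and only if the pairs $A,B\in\Sigma$ for which $A\cap B$ is small and nonempty fall into finitely many $G$-orbits.
\end{thm}

All these statements rely on symmetry of crossing. It was known for finitely generated groups~\cite{Scott}, for splittings~\cite{Las}, and in a relative setting~\cite{SS25}. Proposition~\ref{sym} proves it in general.

\section{Preliminaries and Main Ideas}\label{prelim}

\subsection{Almost Invariant Sets and Crossing}

Write $X^*=G-X$, and let $X^{(*)}$ stand for one of $X,X^*$. A subset of $G$ is {\bf $H$-finite} if finitely many cosets $Hg$ cover it. A set $X$ is {\bf $H$-almost invariant} if $HX=X$ and $X\triangle Xg$ is $H$-finite for all $g\in G$. It is {\bf nontrivial} if neither $X$ nor $X^*$ is $H$-finite. In that case, for $x\in X$ and $y\notin X$ we have $\Stab(X)y\subset Xx^{-1}y-X$, so $H$ has finite index in $\Stab(X)$. We may therefore take $H=\Stab(X)$.

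With this choice, almost invariance says that any two elements of $G$ are separated by only finitely many translates of $X$. Nontriviality says that infinitely many translates contain $1$ and infinitely many do not. Put $\Sigma(X)=GX\cup GX^*$, where $GX$ is the set of translates of $X$.

Let $X,Y$ be nontrivial almost invariant sets. A corner $X^{(*)}\cap Y^{(*)}$ is {\bf small} if it is $\Stab(X)$-finite, and {\bf large} otherwise. The sets {\bf cross} if all four corners are large. Write $X\le Y$ if $X\cap Y^*$ is small. Call the sets {\bf equivalent}, written $X\sim Y$, if $X\le Y\le X$. Write $X<Y$ if $X\le Y$ and $X\not\sim Y$. Section~\ref{symmetry} shows that smallness is symmetric in $X$ and $Y$ and that $\le$ is transitive.

\begin{defn}
\begin{enumerate}
\item The {\bf (cross-connected) components} of $\Sigma$ are the classes of the equivalence relation generated by crossing, equivalence, and complementation. A component is {\bf isolated} if no two of its members cross.
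\item $\Sigma$ {\bf sandwiches} $Y$ if $A\le Y\le B$ for some $A,B\in\Sigma$.
\item $X$ is {\bf locally trivial} if, for every finitely generated $L\le G$, there is a $\Stab(X)$-invariant set $X'\sim X$ with $X'L=X'$.
\item The $X_j$ {\bf can be put in very good position} if there are $X_j'\sim X_j$ such that every small corner of two members of $\bigcup_j\Sigma(X_j')$ is empty.
\end{enumerate}
\end{defn}

In the language of~\cite{SS25}, a locally trivial set is adapted to every finitely generated subgroup. Our form of very good position is the strong one, in which equivalent members must become equal.

\subsection{Splittings}

A {\bf $G$-tree} is a simplicial tree with an action of $G$ without inversions. It is {\bf minimal} if it has no proper invariant subtree. Let $T$ be minimal and not a single vertex. We use the standard fact that each edge of $T$ lies on the axis of a hyperbolic element (see~\cite[Section~7]{Bass}). Hence any vertex or edge can be moved into any given half-tree, even by an element of a given finite index subgroup.

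Fix a base vertex $v_0$. The {\bf half-tree set} of a half-tree is the set of $x\in G$ for which $xv_0$ lies in that half-tree. It is a nontrivial almost invariant set over the stabilizer of the bounding edge, and its equivalence class does not depend on $v_0$ (see~\cite[Lemma~8.1]{Las}). We call any such set a {\bf splitting}. It is {\bf linear} if $T$ can be taken to be a line, and {\bf dihedral} if in addition some element reflects the line. If $Z$ is linear, then $hZ\sim Z$ when $h$ preserves the orientation of the line, and $hZ\sim Z^*$ otherwise.

The {\bf branches} at a vertex $v$ are the half-trees bounded by an edge at $v$ and not containing $v$. Their half-tree sets are the {\bf branch sets} at $v$. As in~\cite{SS03}, $v$ {\bf encloses} $A$ if each branch set at $v$ is $\le A$ or $\le A^*$.

\subsection{Algebraic Regular Neighborhoods}

\begin{defn}\label{arn}
An {\bf algebraic regular neighborhood} of $\Sigma$ is a $G$-tree $T$, with an invariant bipartition into $V_0$-vertices and $V_1$-vertices, such that:
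\begin{enumerate}
\item[(N1)] Each member of $\Sigma$ is enclosed by a $V_0$-vertex.
\item[(N2)] Each splitting that is sandwiched by $\Sigma$ and crosses no member of $\Sigma$ is enclosed by a $V_1$-vertex.
\item[(N3)] $T$ is minimal.
\item[(N4)] There is an equivariant bijection from the isolated components to the $V_0$-vertices of valence two, such that each vertex encloses the members of its component.
\item[(N5)] Each remaining $V_0$-vertex encloses a member of a non-isolated component.
\end{enumerate}
\end{defn}

This is the definition of~\cite{SS03,SSerr,Las} in reduced form, with isolated sets counted up to equivalence. The unreduced form is obtained by subdividing at the $V_0$-vertices of valence two. Those papers impose (N2) only on splittings sandwiched by every $\Sigma(X_j)$, and \cite{SS25} uses a stronger notion of enclosing. We prove existence for the stronger versions of both, and our uniqueness proof uses only the weaker ones.

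\subsection{Admissible Sets}

Let $\V=\{A\in\Sigma : 1\in A\}$, so that $x\V=\{A\in \Sigma:x\in A\}$. Call $W\subset\Sigma$ {\bf admissible} if $W\triangle\V$ is finite. Admissible sets are closed under translation, finite union, finite intersection, and the operation
\[
W^\dagger=\{A: A^*\notin W\}.
\]
They need not choose exactly one of $A,A^*$. For admissible $W$ put
\[
A_W=\{x\in G: A\in xW\}.
\]
Then $(gA)_W=gA_W$ and $A_{gW}=A_Wg^{-1}$. The sets $A_W$ are exactly the $\Stab(A)$-invariant sets equivalent to $A$. So $A$ is locally trivial if and only if each finitely generated subgroup preserves $W\cap GA$ for some admissible $W$.

A {\bf conflict} is a pair $A,B\in\V$ with $A\cap B$ small. For $A\in\Sigma$ put
\[
N(A)=\{C\in\V : C\cap A\text{ is small}\},
\]
and call $A$ {\bf thin} if $N(A)$ is infinite. Translates of thin sets are thin. If $B\le A$ then $N(A)\subset N(B)$.

The plan is as follows. If there are finitely many conflicts, we remove them by minimizing (Section~\ref{inclusion}) and build the tree (Section~\ref{existence}). If there are infinitely many and (O1) fails, we find an invariant family of sets divided into mutually almost disjoint classes (Section~\ref{finiteness}). A least area argument shows that there are just two classes, and that they lie on opposite sides of a linear splitting (Section~\ref{area}).

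\section{Symmetry of Crossing}\label{symmetry}

The proof below uses right translation in the same way as the commensurability lemma of Scott and Swarup \cite[Lemma~6.1]{Las}.

\begin{prop}\label{sym}
Let $X$ be a nontrivial $H$-almost invariant set and $Y$ a $K$-almost invariant set. If $X\cap Y$ is $H$-finite, then it is $K$-finite, and hence $(H\cap K)$-finite. In particular, crossing of nontrivial almost invariant sets is symmetric.
\end{prop}

\begin{proof}
Choose a finite set $F$ with $X\cap Y\subset HF$, and choose $x\in X-HF$. Then $Hx\subset Y^*$. For $f\in F$ we get
\[
Hf\cap Y\subset (Y^*x^{-1}f)\cap Y=Y-Yx^{-1}f,
\]
which is $K$-finite. Finally, a coset of $H$ meets a coset of $K$ in at most one coset of $H\cap K$.
\end{proof}

\begin{cor}
The relation $\le$ is transitive. Hence smallness of a corner depends only on the equivalence classes of the two sets.
\end{cor}

\begin{proof}
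Let $X\le Y\le U$ and $K=\Stab(Y)$. Remove finitely many $K$-cosets from $Y$ to get $Y'\subset U$. Then $X-Y'$ is $K$-finite, so it is $\Stab(X)$-finite by Proposition~\ref{sym}. It contains $X\cap U^*$.
\end{proof}

\begin{cor}\label{orbit}
Suppose that $A,B\in\Sigma$ have small intersection, and that $W,W'$ are admissible. Then the $G$-orbit of $(A,B)$ meets $W\times W'$ in a finite set.
\end{cor}

\begin{proof}
The pair $(x^{-1}A,x^{-1}B)$ lies in $W\times W'$ exactly when $x\in A_W\cap B_{W'}$. This set is $(\Stab(A)\cap\Stab(B))$-finite.
\end{proof}

\section{Examples of the Obstructions}

\begin{exmp}\label{lamp}
Let $G=\Lambda\rtimes\mathrm{Isom}(\ZZ)$, where $\Lambda=\bigoplus_{i\in\ZZ+1/2}\ZZ/2$. This group is generated by three involutions. It acts on $\Lambda\times\ZZ$ by $(\psi,d)(\phi,p)=(\psi+d\phi,dp)$. Write $x(0,0)=(\phi_x,p_x)$ and put
\[
X=\{x: p_x\ge0,\ \phi_x(i)=0\text{ for all }i<0\},\qquad Z=\{x:p_x>0\}.
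\]
The translates of $X$ are the sets $\{x: p_x\ge q,\ \phi_x=\psi\text{ below }q\}$ and their mirror images $\{x: p_x\le q,\ \phi_x=\psi\text{ above }q\}$. So $X$ is a nontrivial almost invariant set over $H=\bigoplus_{i>0}\ZZ/2$, and $Z$ is a dihedral linear splitting. Two translates of the same kind are nested or disjoint. Those of the first kind are $<Z$, and those of the second kind are $<Z^*$. Hence no two translates of $X$ cross.

Nevertheless, $G$ does not split over any subgroup commensurable with $H$. Indeed, $G$ is solvable and has no quotient $\ZZ$, so each minimal $G$-tree with an edge is a line. The normal torsion subgroup $\Lambda$ acts trivially on such a line, and $[\Lambda:H]=\infty$.

Now restrict to the lamplighter subgroup $\Lambda\rtimes\ZZ$. The two kinds of translates come from two strictly ascending HNN extensions. These have intersection number zero and satisfy (O2), so they are not compatible. (This is the kind of degeneracy that makes the core of~\cite{Gui} empty.) Hence Corollary~7.3 of the September 2011 version of~\cite{Las}, which deduces sandwiching from the absence of trivially ascending HNN extensions, needs a stronger hypothesis.
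\end{exmp}

\begin{exmp}
On $\{0,1,2,\dots\}$, let $d(a,b)$ be the least $k$ with $\lfloor a/2^k\rfloor=\lfloor b/2^k\rfloor$. Let $G$ be the group of finitely supported isometries of this metric. It is transitive and locally finite. Let $P$ be the set of powers of $2$, and let $X_a=\{x:x^{-1}a\in P\}$. These sets form one orbit of nontrivial, locally trivial, almost invariant sets. Each positive distance occurs only finitely often in $P$, so $X_a\cap X_b$ is small for $a\ne b$. Thus there are infinitely many components, all isolated. Here (O1) holds and (O2) fails, and $G$ has no splitting at all.
\end{exmp}

\begin{exmp}\label{free}
Let $G$ be free on $a,b$. Form a labeled graph on $\{0,1,2,\dots\}$ with $a$-edges $i\to i+1$, in which $b$ interchanges $6k+2$ with $6k+3$ for each $k$ and fixes the other vertices. Let $X$ be the set of reduced words that can be read from $0$. It is a nontrivial almost invariant set over the fundamental group $H$ of the graph. Let $Y$ be the image of $X$ under the automorphism that inverts $a$ and fixes $b$.

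The first $6m$ vertices form a palindromic pattern. So $X\cap a^{6m-1}Y$ consists of the elements $a^{6m-1}w$ for which the reduced word $w$, read from vertex $6m-1$, stays among these vertices. This set meets exactly $6m$ cosets of $H$. By Theorem~\ref{vgp}, $X$ and $Y$ cannot be put in very good position.

Yet (O2) fails. If $A\le Z$ with $Z$ linear, then $\Stab(A)$ contains no nontrivial translation of the line, so it fixes a point. But $H$ contains $b$, $aba^{-1}$ and a conjugate of $ab^{-1}$, and any action on a line in which $H$ fixes a point therefore has a global fixed point. The same applies to $Y$.
\end{exmp}

\section{Almost Inclusion and Very Good Position}\label{inclusion}

\subsection{Removing Small Corners}

Say that $W$ {\bf violates} an ordered pair $(A,B)$ if $A\in W$ and $B\notin W$. Given a family of ordered pairs, let $v(W)$ be the number that $W$ violates. Checking one pair at a time gives
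\begin{equation}\label{submod}
v(W\cap W')+v(W\cup W')\le v(W)+v(W').
\end{equation}
If the right side is finite, the inequality is strict whenever some pair $(A,B)$ of the family has $A\in W-W'$ and $B\in W'-W$.

\begin{lem}\label{remove}
Let $R$ be a $G$-invariant set of pairs $(A,B)$ in $\Sigma$ with $A<B$. If $\V$ violates only finitely many pairs of $R$, then some admissible set violates none.
\end{lem}

\begin{proof}
Choose an admissible $W$ minimizing $v$, and suppose that it violates $(A,B)\in R$. The corner $A^*\cap B$ is large, so there is $x\in B_W-A_W$. Then $W'=xW$ also minimizes $v$, and we have $A\in W-W'$ and $B\in W'-W$. The strict form of \eqref{submod} contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vgp}]
By Corollary~\ref{orbit}, the condition in the theorem says that there are finitely many conflicts.

Suppose that this is so. Then no member is thin. Each equivalence class in $\Sigma$ is finite, because $B\sim A$ implies $B\in N(A^*)$ or $B^*\in N(A)$. Only finitely many classes meet both $\V$ and its complement, because each such class gives a conflict. Apply Lemma~\ref{remove} to all pairs $A<B$, and delete from the resulting set the finitely many classes that it contains only in part. We obtain an admissible $W$ that is closed upward under $\le$.

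Replace $W$ by $W\cap W^\dagger$. It is still closed upward, and it now contains no complementary pair. There are finitely many $A$ with $A,A^*\notin W$. Choose a maximal one and add its equivalence class to $W$; both properties persist. After finitely many steps, $W$ contains exactly one member of each complementary pair. Then $(A^*)_W=(A_W)^*$, and $A\le B$ implies $A_W\subset B_W$. So the sets $(X_j)_W$ are in very good position.

Conversely, let the $X'_j$ be in very good position. Write each $A\in\Sigma$ as $gX_j^{(*)}$, and let $A'$ be the corresponding set $gX_j'^{(*)}$. There is a finite set $F$ such that $xF\subset A$ implies $x\in A'$. Indeed, it is enough to consider the finitely many sets $A=X_j^{(*)}$. Cover $A-A'$ by finitely many cosets $\Stab(A)f$, choose $y\notin A$, and put the elements $f^{-1}y$ into $F$.

If $(A,B)$ is a conflict, then $A'\cap B'=\emptyset$, so $A\cap B$ contains no set $xF$. One of the two sets, say $A$, therefore separates $1$ from a point of $F$, which leaves finitely many choices for $A$. Given $A$, fix $x$ with $xF\subset A$; such an $x$ exists since $A$ is nontrivial. Then $B$ separates $1$ from a point of $xF$, which leaves finitely many choices for $B$.
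\end{proof}

\subsection{Absorbing Sets}

A nontrivial almost invariant set $Y$ {\bf absorbs} $g\in G$ if $g^k\in Y$ for all large $k$, and no positive power of $g$ stabilizes $Y$. For $Y\in\Sigma$, this says that the sets $g^{-k}Y$ are distinct and lie in $\V$ for large $k$. It is a property of the $\langle g\rangle$-orbit of $Y$.

If $Y$ absorbs $g$ and $x\in G$, then $g^kx\in Y$ for large $k$, because only finitely many of the sets $g^{-k}Y$ separate $1$ from $x$. These elements lie in distinct cosets of $\Stab(Y)$. We will use the following consequences.
\begin{itemize}
\item If $Y\cap C$ is small, then $g^k\notin C$ for large $k$.
\item If $C$ absorbs $g$, or if $gC=C$, then $Y\cap C$ is large.
\item If $Y_1\le A$ and $Y_2\le A^*$, where $Y_i$ absorbs $g_i$, then $A$ is not locally trivial. For no set equivalent to $A$ or $A^*$ contains $\langle g_1,g_2\rangle$.
\end{itemize}
A half-tree set absorbs each hyperbolic element that translates across its bounding edge into the half-tree. The next lemma is an analogue of skewering in cube complexes~\cite{CS}.

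\begin{lem}\label{skewer}
Let $A\in\Sigma$ and $gA<A$. Then $A$ absorbs $g$, $A^*$ absorbs $g^{-1}$, and only finitely many $C\in\Sigma$ satisfy $gA\le C\le A$.
\end{lem}

\begin{proof}
By Corollary~\ref{orbit}, Lemma~\ref{remove} applies to the orbit of $(gA,A)$. It gives $W$ with $gA_W\subsetneq A_W$. Take $x\in A_W-gA_W$. Then $g^{-k}A\in xW$ if and only if $k\ge0$. The sets $g^{-k}A$ are distinct and $xW$ is admissible, so the two absorption statements follow.

If $gA\le C\le A$, then $C$ contains $g^k$ and omits $g^{-k}$ for large $k$. So some $\langle g\rangle$-translate of $C$ separates $1$ from $g$, and $C$ lies in one of finitely many $\langle g\rangle$-orbits. The interval cannot contain both $C$ and $g^kC$ with $k\ge2$, since $g^kC\le g^kA<gA$.
\end{proof}

\begin{lem}\label{rays}
Suppose that $Y$ absorbs $g$. The sets $C\in\V$ with $C\cap Y$ small lie in finitely many $\langle g\rangle$-orbits. Each of these orbits either meets $\V$ in a finite set, or consists of sets that absorb $g^{-1}$ and whose complements absorb $g$.
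\end{lem}

\begin{proof}
Such a $C$ contains $1$ and omits $g^k$ for large $k$. So some $\langle g\rangle$-translate of $C$ separates $1$ from $g$, and no positive power of $g$ stabilizes $C$. As the sets $g^{-k}C$ are distinct, only finitely many of them separate $1$ from $g$. Hence $\{k:g^k\in C\}$ is either finite or differs from the negative integers by a finite set.
\end{proof}

\section{Least Area and Linear Splittings}\label{area}

\subsection{Least Area Sets}

Fix a finite set $S=S^{-1}\subset G$. A pair $(A,s)\in\Sigma\times S$ {\bf exits} $W$ if $A\in W$ and $sA\notin W$. It {\bf enters} $W$ if $A\notin W$ and $sA\in W$. Let $\area(W)$ be the number of exiting pairs. An admissible set has {\bf least area} if it minimizes this number among admissible sets.

A least area set $W$ minimizes area on each $G$-orbit separately, and $W^\dagger$ also has least area. By the strict form of \eqref{submod}, no pair can exit one least area set and enter another.

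\begin{lem}\label{least}
Let $W$ have least area, and let $A,B\in W$ have small intersection. If $(A,s)$ exits $W$, then $(B,s)$ enters some least area set.
\end{lem}

\begin{proof}
Let $Q$ be the finite set of translates of $(A,B)$ that lie in $W\times W$. Among the elements $((A',B'),t)$ of $Q\times S$, let $a$ count those for which only $(A',t)$ exits $W$. Let $b$ count those for which only $(B',t)$ exits, and $c$ those for which both exit. Put
\[
z(C)=\#\{A':(A',C)\in Q\},\qquad p(C,t)=\#\{A':(A',C)\in Q,\ tA'\notin W\}.
\]
If $C,tC\in W$, then translation by $t$ shows that $z(C)-p(C,t)=z(tC)-p(tC,t^{-1})$. Writing $r^+=\max(r,0)$, we get
\begin{equation}\label{grad}
(z(C)-z(tC))^+\le p(C,t).
\end{equation}
Let $m=\max z$ and $\varphi=m\mathbf 1_W-z$. The sets $W_i=\{\varphi\ge i\}$, for $1\le i\le m$, are admissible. Using $S=S^{-1}$ in the second line below, we have
\begin{align*}
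m\area(W)\le\sum_{i=1}^m\area(W_i)&=\sum_{(C,t)}(\varphi(C)-\varphi(tC))^+\\
&=\sum_{C\in W,\ tC\notin W}(m-z(C))+\sum_{C,tC\in W}(z(C)-z(tC))^+\\
&\le m\area(W)-b-c+a.
\end{align*}
Thus $a\ge b+c$. Exchanging the two coordinates gives $b\ge a+c$. So $c=0$ and $a=b$, every $W_i$ has least area, and \eqref{grad} is always an equality.

Since $c=0$, we have $sB\in W$. Since $p(B,s)\ge1$, we have $\varphi(sB)>\varphi(B)$. So $(B,s)$ enters $W_i$ for $i=\varphi(sB)$.
\end{proof}

\subsection{Almost Disjoint Classes}

\begin{lem}\label{classes}
Let $M\subset\Sigma$ be $G$-invariant, with an invariant partition into classes. If some finite set of classes covers all but finitely many elements of $\V\cap M$, then there are no other classes.
\end{lem}

\begin{proof}
The classes that meet $\V$ in an infinite set are permuted by $G$, and they belong to the given finite set. Each orbit in $M$ meets $\V$ in an infinite set. So it meets one of these classes, and hence lies in their union.
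\end{proof}

\begin{prop}\label{key}
Let $M\subset\Sigma$ be $G$-invariant, with an invariant partition into at least two classes. Suppose that members of different classes have small intersection, and that some member of $M$ is not locally trivial. Then there are exactly two classes $M_1,M_2$, and there is a linear splitting $Z$ such that $A\le Z$ for all $A\in M_1$ and $C\le Z^*$ for all $C\in M_2$. In particular, \textup{(O2)} holds.
\end{prop}

\begin{proof}
\emph{Step 1: some member of $M$ absorbs some element of $G$.}
Suppose not. There is a finitely generated subgroup $L$ that preserves $W\cap M$ for no admissible $W$. Its finite index subgroups have the same property, as one sees by intersecting finitely many translates of $W$. So if there are finitely many classes, we may assume that $L$ preserves each of them. Let $S$ be a finite symmetric generating set of $L$, and let $W$ have least area. Some pair $(A,s)$ with $A\in M$ exits $W$. Let $\mathcal A$ be the class of $A$.

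Only finitely many $\langle s\rangle$-orbits in $M$ meet both $W$ and its complement. An infinite $\langle s\rangle$-orbit in $M$ meets $W$ in a finite set, since otherwise its members would absorb $s$ or $s^{-1}$. So all but finitely many elements of the infinite set $W\cap M$ lie on finite $\langle s\rangle$-orbits contained in $W$.

Each such orbit meets $\mathcal A$. Otherwise, by Lemma~\ref{least}, $(B,s)$ enters a least area set for every $B$ in the orbit. But a cycle that enters a set also exits it, and no pair both enters and exits least area sets.

Hence $\mathcal A$ has a finite $\langle s\rangle$-orbit, and the classes $s^k\mathcal A$ cover all but finitely many elements of $\V\cap M$. By Lemma~\ref{classes} there are no other classes. Then $s\mathcal A=\mathcal A$ by the choice of $L$, so there is only one class. This is a contradiction.

\emph{Step 2: the two classes.}
Let $B\in M$ absorb $g$, and let $M_1$ be its class. The set $\V\cap(M-M_1)$ is infinite by Lemma~\ref{classes}. By Lemma~\ref{rays}, all but finitely many of its elements absorb $g^{-1}$. Any two such elements have large intersection, so they lie in a single class $M_2$. Lemma~\ref{classes} now gives $M=M_1\sqcup M_2$. As $gB$ also absorbs $g$, the element $g$ preserves both classes.

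Apply Lemma~\ref{rays} again, to a member of $M_2$ that absorbs $g^{-1}$. We find that, up to finite sets,
\begin{equation}\label{rayform}
\V\cap M_1=\bigsqcup_{i}\{g^{-k}B_i:k\ge0\},\qquad
\V\cap M_2=\bigsqcup_{j}\{g^{k}C_j:k\ge0\},
\end{equation}
where both unions are finite and nonempty.

\emph{Step 3: the line.}
Let $\epsilon(x)=1$ if $x$ preserves the two classes, and $\epsilon(x)=-1$ if it interchanges them. For sets $P,P'$ with finite symmetric difference put $[P:P']=|P-P'|-|P'-P|$. Define
\[
f(x)=[x\V\cap M_1:\V\cap M_1]-[x\V\cap M_2:\V\cap M_2].
\]
Additivity of the bracket gives $f(hx)=f(h)+\epsilon(h)f(x)$. So $G$ acts on $\mathbb R$ by $h\cdot t=f(h)+\epsilon(h)t$. With vertex set $\frac12\ZZ$, this line is a $G$-tree. By \eqref{rayform}, $f(g)$ is the total number of rays, so it is positive. Hence the tree is minimal, and $Z=\{x:f(x)>0\}$ is a linear splitting.

We claim that $f(h)=0$ whenever $h$ stabilizes some $D\in M$. Note that $\epsilon(h)=1$. Compute the brackets one $\langle h\rangle$-orbit at a time. Finite orbits contribute nothing, and neither do orbits that meet $\V$ in a finite set. So if $f(h)\ne0$, some member of $M$ absorbs $h$ or $h^{-1}$. By Step 2, each class then contains such a member. The one in the class not containing $D$ has large intersection with $D$, a contradiction.

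\emph{Step 4: the inequalities.}
Let $A\in M_1$ and $H=\Stab(A)$. By Step 3, $f$ is constant on each coset $Hx$. The cosets $Hx\subset A$ correspond to the members $x^{-1}A$ of $\V\cap GA$. By \eqref{rayform}, all but finitely many of these cosets lie in finitely many sequences, each of one of the forms
\[
Hxg^k\quad(\epsilon(x)=1),\qquad Hxg^{-k}\quad(\epsilon(x)=-1),\qquad k\ge0.
\]
In both cases $f$ takes the value $f(x)+kf(g)$ on the $k$th coset. So $f>0$ on all but finitely many cosets in $A$, which means $A\le Z$. Symmetrically, $f<0$ on all but finitely many cosets in any $C\in M_2$, so $C\le Z^*$.
\end{proof}

\section{Finiteness of Conflicts}\label{finiteness}

Write $A\prec B$ if $A\le B$ and the two sets belong to different components. A component $\beta$ {\bf lies in} $A\in\Sigma$ if $B\prec A$ for some $B\in\beta$.

\begin{lem}\label{side}
Let $\alpha\ne\beta$ be components, and let $A\in\alpha$ and $B\in\beta$. Then $\beta$ lies in exactly one of $A,A^*$. The corner $A\cap B$ is small if and only if $\beta$ lies in $A^*$ and $\alpha$ lies in $B^*$. Moreover, $\prec$ is transitive.
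\end{lem}

\begin{proof}
The pair $(A,B)$ has exactly one small corner. Indeed, two adjacent small corners would contradict nontriviality, and two opposite ones would give $A\sim B^{(*)}$. So each $B\in\beta$ selects one of $A,A^*$, namely the one that is $\ge B$ or $\ge B^*$. Equivalent or complementary sets make the same selection, and sets making opposite selections do not cross. This proves the first two claims. If $A\prec B\prec C$ with $A,C$ in one component, then that component lies in both $B$ and $B^*$, which is impossible.
\end{proof}

\begin{thm}\label{finite}
Suppose that $\Sigma$ has at least two components and that \textup{(O1)} and \textup{(O2)} both fail. Then there are only finitely many conflicts.
\end{thm}

We prove this in three lemmas.

\begin{lem}\label{exists}
Under these hypotheses, $gA\prec A$ for some $A\in\Sigma$ and $g\in G$.
\end{lem}

\begin{proof}
Suppose not. Then a $\prec$-chain meets each of the finitely many orbits at most once. Let $M$ be the set of $\prec$-minimal members of $\Sigma$, partitioned by components. There are $A,B$ in different components with $A\cap B$ small, and descending from these gives minimal members in different components. By minimality, members of $M$ in different components have small intersection. It remains to find a member of $M$ that is not locally trivial, for then Proposition~\ref{key} gives (O2).

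Since (O1) fails, we can choose $S$, a least area set $W$, and a pair $(A,s)$ that exits $W$. Then $(sA^*,s^{-1})$ exits the least area set $W^\dagger$. By Lemma~\ref{classes}, infinitely many $B\in\V\cap M$ are outside the component of $A$. Choose one with $B\in W$ and $sB\in W^\dagger$.

As $B$ is minimal, $B\cap A$ or $B\cap A^*$ is small. Apply Lemma~\ref{least} to $A,B\in W$ in the first case, and to $sA^*,sB\in W^\dagger$ in the second. Either way, some least area set contains exactly one of $B,sB$. So the least area on the orbit $GB$ is positive, and $B$ is not locally trivial.
\end{proof}

\begin{lem}\label{notthin}
If \textup{(O2)} fails and $gA\prec A$, then $A$ is not thin.
\end{lem}

\begin{proof}
Suppose that $A$ is thin. Put $A_m=g^{-m}A$ for $m\in\ZZ$. These sets form an increasing $\prec$-chain, so they belong to distinct components. By Lemma~\ref{skewer}, they absorb $g$ and their complements absorb $g^{-1}$. The interval finiteness in that lemma also gives:
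\begin{equation}\label{unbounded}
\text{no translate of $A$ is $\ge$ all the $A_m$, and no translate of $A^*$ is $\ge$ all the $A_m^*$.}
\end{equation}
By Lemma~\ref{rays}, there is a set $C\in\Sigma$ such that $C$ absorbs $g^{-1}$, $C^*$ absorbs $g$, and $g^kC\in N(A)$ for arbitrarily large $k$. Hence
\begin{equation}\label{beyond}
C\cap A_m\text{ is small for every }m.
\end{equation}
Neither $A$ nor $C$ is locally trivial. In each case below we find a partition to which Proposition~\ref{key} applies, contradicting the failure of (O2).

\emph{Case 1: there is no $k\in G$ with $A^*\prec kA$.}
Let $B\in GA$. For large $m$, the sets $B$ and $A_m$ belong to different components. The relation $A_m^*\prec B$ is excluded by assumption, and $A_m\prec B$ fails for large $m$ by \eqref{unbounded}. So either $B\le A_m$ for some $m$, or $B\cap A_m$ is small for all $m$. Let $\mathcal A$ be the set of $B$ of the first kind. Any two members of $\mathcal A$ have a common upper bound in $GA$. Each member of $\mathcal A$ has small intersection with each member of $GA-\mathcal A$.

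If $B$ and $A$ have a common upper bound $E\in GA$, then $E\cap A$ is large. So $E\in\mathcal A$, and hence $B\in\mathcal A$. Thus $\mathcal A$ consists exactly of the $B\in GA$ that have a common upper bound with $A$ in $GA$. Since $G$ is transitive on $GA$, having a common upper bound is an invariant equivalence relation on $GA$, and different classes have small intersection.

If there are at least two classes, apply Proposition~\ref{key} to $GA$. If there is one, then by \eqref{beyond} every translate of $C$ has small intersection with every translate of $A$. Then apply the proposition to $GA\sqcup GC$.

\emph{Case 2: $A^*\prec kA$ for some $k$.}
Now $A^*$ is also thin, and $g^{-1}A^*\prec A^*$. If Case 1 applies to $(A^*,g^{-1})$, we are done. So assume also that $A\prec lA^*$ for some $l$. Then every $B\in\Sigma(A)$ is $\le$ a translate of $A$ and $\le$ a translate of $A^*$. In particular, every such $B$ is thin.

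Fix $B\in\Sigma(A)$. By \eqref{unbounded}, neither $B$ nor $B^*$ is an upper bound for all the $A_m$, or for all the $A_m^*$. So for large $m$, each of $A_{-m}$ and $A_m^*$ is $\le B$ or $\le B^*$. They cannot both be $\le$ the same set $B'=B^{(*)}$. For $N(B')$ would then lie in $N(A_{-m})\cap N(A_m^*)$, and this is finite: all but finitely many members of $N(A_{-m})$ absorb $g^{-1}$, and so does $A_m^*$. Hence exactly one of $B,B^*$ belongs to
\[
P=\{B'\in\Sigma(A): A_{-m}\le B'\le A_m\text{ for some }m\ge0\}.
\]
Let $P^*$ be the set of complements of members of $P$. A member of $P$ is never comparable with a member of $P^*$, and any two members of $P$ have a common lower bound in $P$. Therefore $hP=P$ or $hP=P^*$ for each $h\in G$. The element $k$ is of the second type.

By \eqref{beyond}, $hC$ has small intersection with every member of $hP$. So $hC\le A^*$ if $hP=P$, and $hC\le A$ if $hP=P^*$. This divides $GC$ into two classes as required by Proposition~\ref{key}.
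\end{proof}

\begin{lem}\label{spread}
If $gA\prec A$ and neither $A$ nor $A^*$ is thin, then there are finitely many conflicts.
\end{lem}

\begin{proof}
Let $\alpha$ be the component of $A$, and let $B\in\Sigma$. Since $\alpha$ is not $G$-invariant, it does not contain $GB$. By Lemma~\ref{classes}, infinitely many translates of $B$ in $\V$ are outside $\alpha$. Choose one, $B'$, outside $N(A)\cup N(A^*)$. Then $A^{(*)}\le B'$, so $N(B')$ is finite. Thus no member of $\Sigma$ is thin.

Let $(B,C)$ be a conflict. The set $B$ fails to cross some $D\in\{A,gA\}$. So either $B\le D^{(*)}$, or $C\le B^*\le D^{(*)}$. Thus one of $B,C$ lies in the finite set $N(D)\cup N(D^*)$. Once it is chosen, there are finitely many choices for the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Take $A$ and $g$ from Lemma~\ref{exists}. Apply Lemma~\ref{notthin} to $(A,g)$ and to $(A^*,g^{-1})$, and then apply Lemma~\ref{spread}.
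\end{proof}

\section{Existence of Algebraic Regular Neighborhoods}\label{existence}

\subsection{Necessity}

\begin{lem}\label{enclose}
Let $T$ be a minimal $G$-tree with an edge, and let the vertex $v$ enclose a nontrivial almost invariant set $A$.
\begin{enumerate}
\item If a half-tree omits $v$, then its set is $\le A$ or $\le A^*$. Every half-tree set is sandwiched by $\Sigma(A)$ and crosses no member of $\Sigma(A)$.
\item If a second vertex encloses $A$, then $A$ is equivalent to a half-tree set.
\item If $v$ has valence two, then $A$ and $A^*$ are equivalent to the two branch sets at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
A half-tree omitting $v$ lies in a branch at $v$, and each half-tree both contains and omits translates of $v$. This gives (1). For (2), an edge between the two vertices gives a half-tree set $Y$ with $Y\le A^{(*)}$ and $Y^*\le A^{(*)}$. The two choices must be opposite, so $Y\sim A^{(*)}$. For (3), the complement of the union of the two branch sets is empty or a coset of $\Stab(v)$, and the edge stabilizers have index at most two in $\Stab(v)$. So each branch set is equivalent to the complement of the other, and we argue as in (2).
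\end{proof}

\begin{prop}\label{necessary}
Suppose that each member of $\Sigma$ is enclosed by a vertex of a minimal $G$-tree with an edge. Then no member is locally trivial. If $\Sigma$ sandwiches a linear splitting $Z$, then every member is equivalent to $Z$ or $Z^*$.
\end{prop}

\begin{proof}
We first show that each $A\in\Sigma$ is $\ge$ some half-tree set. Otherwise all branch sets at some vertex $v$ are $\le A^*$. Only one vertex can have this property, since $Y$ and $Y^*$ cannot both be $\le A^*$. So $hA\mapsto hv$ is well defined. Its fibers partition $GA$, and members of different fibers have small intersection.

Choose a half-tree set $Y$ and an element $g$ such that $Y$ absorbs $g$ and $Y^*$ absorbs $g^{-1}$. Each $hA$ has small intersection with $Y$ or with $Y^*$. By Lemma~\ref{rays}, all but finitely many members of $\V\cap GA$ absorb $g$ or $g^{-1}$, so they lie in at most two fibers. By Lemma~\ref{classes}, the orbit $Gv$ has at most two points. This is impossible, since $G$ contains a hyperbolic element.

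So both $A$ and $A^*$ are $\ge$ half-tree sets. Each half-tree set absorbs some element, so $A$ is not locally trivial.

If $\Sigma$ sandwiches $Z$, we obtain half-tree sets $Y_1\le Z$ and $Y_2\le Z^*$. Let $G_0$ be the subgroup preserving the orientation of the line of $Z$. Some $h\in G_0$ moves the bounding edge of $Y_2$ into the half-tree of $Y_1$. We cannot have $hY_2\subset Y_1$, because $hY_2\le Z^*$. So $Z\le hY_2^*\le Y_1\le Z$, and $Y_1\sim Z$. Every half-tree set contains a translate of $Y_1$ or $Y_1^*$. Hence each $A\in\Sigma$ satisfies $Z^{(*)}\le A$ and $Z^{(*)}\le A^*$, which gives $A\sim Z^{(*)}$.
\end{proof}

\subsection{The Tree}

For the rest of this section, assume that $\Sigma$ has at least two components and finitely many conflicts. The construction by stars is that of~\cite{SS03}, in the form given in~\cite{GL}; it goes back to Bowditch's pretrees~\cite{Bow}. We include the verification.

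For a component $\alpha$, put $N(\alpha)=\{C\in\V:\alpha\text{ lies in }C^*\}$. This set is finite, because it is contained in $N(A)\cup N(A^*)$ for any $A\in\alpha$.

Two components other than $\alpha$ are in the same {\bf direction} at $\alpha$ if they lie in the same members of $\alpha$. Otherwise $\alpha$ is {\bf between} them. A component between $\alpha$ and $\beta$ has a member in $N(\alpha)\cup N(\beta)$, so there are only finitely many. We also have:
\begin{equation}\label{between}
\text{if $\gamma$ is between $\alpha$ and $\beta$, then $\gamma$ and $\beta$ are in the same direction at $\alpha$.}
\end{equation}
To see this, choose $C\in\gamma$ such that $\alpha$ lies in $C^*$ and $\beta$ lies in $C$. If $\gamma$ lies in $A\in\alpha$, then $C\le A$ by Lemma~\ref{side}, so $\beta$ lies in $A$.

Call two distinct components {\bf adjacent} if no component is between them. A {\bf star} is a maximal set of pairwise adjacent components. Let $T$ be the graph whose $V_0$-vertices are the components and whose $V_1$-vertices are the stars, with an edge joining each star to each of its elements.

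\begin{lem}
$T$ is a minimal $G$-tree. The branches at a $V_0$-vertex $\alpha$ correspond to the directions at $\alpha$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ is between $\alpha$ and $\beta$, and that $\delta$ is between $\alpha$ and $\gamma$. By \eqref{between} at $\gamma$, the component $\gamma$ is between $\delta$ and $\beta$. By \eqref{between} at $\delta$, the component $\delta$ is then between $\alpha$ and $\beta$. So we may induct on the number of components between two given ones. This shows that $T$ is connected, and that each direction at $\alpha$ contains a component adjacent to $\alpha$.

Let $\beta,\beta'$ be distinct components adjacent to $\alpha$. Any component other than $\alpha$ that is between them would be between $\alpha$ and one of them. So $\beta$ and $\beta'$ are adjacent if and only if they are in the same direction at $\alpha$. Hence the stars containing $\alpha$ correspond to the directions at $\alpha$, and each star has at least two elements.

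Let $\alpha_0,\alpha_1,\dots$ be the successive $V_0$-vertices on a path without backtracking. Then $\alpha_i$ is between $\alpha_{i-1}$ and $\alpha_{i+1}$. By induction and \eqref{between}, it is between $\alpha_0$ and $\alpha_{i+1}$. So the path does not return to $\alpha_0$, and it stays in one direction at $\alpha_0$. Thus $T$ is a tree with the stated branches.

Let $T_0$ be a proper invariant subtree. It omits some component $\alpha$, since each star has valence at least two. If $T_0$ contains a component $\beta$, choose $A\in\alpha$ such that $\beta$ lies in $A^*$. Then every translate of $\beta$ lies in $A^*$, so $\V\cap GA\subset N(\beta)$. Otherwise $T_0$ is a single star. Take distinct $\alpha,\beta$ in this star, and choose $A\in\alpha$ such that the other elements of the star lie in $A^*$. Then $\V\cap GA\subset N(\alpha)\cup N(\beta)$. Both conclusions contradict the fact that $\V\cap GA$ is infinite.
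\end{proof}

\begin{thm}\label{exist}
$T$ is an algebraic regular neighborhood of $\Sigma$.
\end{thm}

\begin{proof}
We have proved (N3). Take a component $\alpha_0$ as base vertex. For every $A\in\Sigma$,
\begin{equation}\label{uniform}
\{x\in A^*: x\alpha_0\text{ lies in }A\}=\{x: x^{-1}A^*\in N(\alpha_0)\}\quad\text{is $\Stab(A)$-finite.}
\end{equation}
Apply this to $A$ and $A^*$. After changing $A$ by finitely many cosets, each branch set at the component of $A$ is contained in $A$ or in $A^*$. This proves (N1), with the stronger notion of enclosing used in~\cite{SS25}.

An isolated component has at most two directions, so by minimality it has valence two. Conversely, a component of valence two is isolated, by Lemma~\ref{enclose}(3). This proves (N4) and (N5). Proposition~\ref{necessary} now shows that (O1) and (O2) fail for $\Sigma$.

For (N2), let $Y$ be a splitting that is sandwiched by $\Sigma$ and crosses no member. If $Y$ is equivalent to a member, then that member is isolated. So $Y$ is equivalent to a half-tree set of $T$, and it is enclosed by the $V_1$-vertex of the bounding edge.

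Otherwise let $\Sigma'=\Sigma\cup\Sigma(Y)$. Each component of $\Sigma$ is a component of $\Sigma'$, and it lies in $Y$ or in $Y^*$. Each member of $\Sigma'$ is $\ge$ a member of $\Sigma$, so (O2) fails for $\Sigma'$, as does (O1). By Theorem~\ref{finite}, $\Sigma'$ has finitely many conflicts. Applying \eqref{uniform} in $\Sigma'$ gives
\[
Y\sim Y':=\{x:x\alpha_0\text{ lies in }Y\}.
\]
Since $Y$ is sandwiched and $T$ is connected, some star $\sigma$ has an element lying in $Y$ and an element lying in $Y^*$.

Let $\gamma\in\sigma$ lie in $Y$, and choose $\beta\in\sigma$ lying in $Y^*$. Let $\delta\ne\gamma$ be a component in the branch at $\sigma$ through $\gamma$. There is $C\in\gamma$ such that $\delta$ lies in $C$ and $\beta$ lies in $C^*$. We cannot have $C^*\le Y$, so $C\le Y$, and $\delta$ lies in $Y$. The same argument applies with $Y$ and $Y^*$ interchanged. Hence each branch set at $\sigma$ is contained in $Y'$ or its complement, and $\sigma$ encloses $Y$.
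\end{proof}

The equivalences in Theorem~\ref{main} now follow. Clearly (a) implies (b), and (b) implies (d) by Proposition~\ref{necessary}. Theorems~\ref{finite} and~\ref{vgp} show that (d) implies (c). Theorems~\ref{vgp} and~\ref{exist} show that (c) implies (a).

\section{Uniqueness of Algebraic Regular Neighborhoods}

\begin{thm}
Suppose that the equivalent conditions of Theorem~\ref{main} hold. Every algebraic regular neighborhood $T'$ of $\Sigma$ is isomorphic to the tree $T$ of Section~\ref{existence}, equivariantly and preserving the bipartition.
\end{thm}

\begin{proof}
By Lemma~\ref{enclose}(1) and (N2), each half-tree set $U$ of $T$ is enclosed by a $V_1$-vertex $w$ of $T'$. In particular, $T'$ has an edge. Given a $V_0$-vertex $v$ of $T'$, let $Y$ be the set of the branch at $v$ containing $w$. By Lemma~\ref{enclose}(1),
\begin{equation}\label{UY}
U\le Y\quad\text{or}\quad U^*\le Y.
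\end{equation}

We define an equivariant map $\phi$ from the components to the $V_0$-vertices of $T'$. On isolated components, use the bijection in (N4). A member of a non-isolated component crosses some other member, so it is not equivalent to a half-tree set of $T'$. By Lemma~\ref{enclose} it is enclosed by a unique vertex, which has valence at least three. Sets enclosed by different vertices do not cross, so this vertex depends only on the component. This defines $\phi$, and $\phi$ is onto by (N4) and (N5).

Suppose that $\phi(\alpha)=\phi(\beta)=v$ with $\alpha\ne\beta$. Then both components are non-isolated. An edge of $T$ between them gives a half-tree set $U$, and members $A\in\alpha$ and $B\in\beta$, with $A\le U$ and $B\le U^*$. By \eqref{UY}, one of these members, say $A$, satisfies $A\le Y$ for a branch set $Y$ at $v$. Since $v$ encloses $A$, this gives $A\sim Y$, a contradiction. So $\phi$ is a bijection.

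Next we compare betweenness. Let $\alpha,\beta,\gamma$ be distinct. Suppose first that $\phi(\alpha)$ and $\phi(\beta)$ lie in one branch at $\phi(\gamma)$, with set $Y$. Then $\alpha$ and $\beta$ both have members $\le Y$. Also $Y\le C^{(*)}$ for each $C\in\gamma$. So $\gamma$ is not between $\alpha$ and $\beta$.

Suppose instead that $\phi(\alpha)$ and $\phi(\beta)$ lie in different branches at $\phi(\gamma)$. If $\gamma$ is isolated, it is between $\alpha$ and $\beta$ by Lemma~\ref{enclose}(3). So let $\gamma$ be non-isolated, and assume for contradiction that $\alpha$ and $\beta$ lie in one branch at $\gamma$ in $T$, with set $U$. Choose $A\in\alpha$, $B\in\beta$ and $C\in\gamma$ with $A,B\le U\le C$. Take the branch set $Y$ at $\phi(\gamma)$ given by \eqref{UY}.

If $U^*\le Y$, then $C^*\le Y$. As above this gives $C^*\sim Y$, which is impossible. So $A,B\le Y$. One of $\phi(\alpha),\phi(\beta)$, say the first, lies in another branch at $\phi(\gamma)$, with set $Y'$. Then $A^{(*)}\le Y'$, and since $A\le Y$ we must have $A^*\le Y'$. The set of a third branch at $\phi(\gamma)$ is disjoint from $Y$ and $Y'$, so it is both $\le A^*$ and $\le A$. This is a contradiction.

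Thus $\phi$ preserves betweenness in both directions. In a bipartite tree without leaves, the $V_1$-vertices correspond to the maximal sets of $V_0$-vertices having no $V_0$-vertex between any two of them. So $\phi$ extends to the required isomorphism.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Compatibility and Intersection Number Zero}\label{zero}

\begin{prop}\label{one}
Suppose that $\Sigma$ has one component. If it is not isolated, then a single $V_0$-vertex is an algebraic regular neighborhood. If it is isolated, then $X_1$ is locally trivial or equivalent to a linear splitting.
\end{prop}

\begin{proof}
In the first case only (N2) needs checking. A splitting $Y$ as in (N2) is not equivalent to a member of $\Sigma$, since every member crosses another. So in $\Sigma\cup\Sigma(Y)$ the component $\Sigma$ would lie in both $Y$ and $Y^*$, contrary to Lemma~\ref{side}. Thus (N2) is vacuous.

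In the second case, $\Sigma$ consists of the equivalence classes of $X_1$ and $X_1^*$. If $X_1$ is not locally trivial, Proposition~\ref{key} gives a linear $Z$ with $X_1\le Z$ and $X_1^*\le Z^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{split}]
(1) A half-tree set is enclosed by both ends of its bounding edge, so the obstructions must fail by Theorem~\ref{main}. Conversely, suppose that they fail. All components are isolated, so each $V_0$-vertex of the regular neighborhood has valence two. Each edge meets a $V_0$-vertex, so Lemma~\ref{enclose}(3) identifies the half-tree sets with the members of $\Sigma$, up to equivalence.

(2) We may take $\Sigma=\Sigma(X)$, where $X=X_1$. Suppose that $X$ is equivalent to a splitting. Then Proposition~\ref{necessary} applies to the tree of that splitting, so $X$ is not locally trivial. If $X^{(*)}<Z$ with $Z$ dihedral, then translating by a reflection shows that $\Sigma$ sandwiches $Z$. The same proposition gives $X\sim Z^{(*)}$, a contradiction.

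Conversely, assume the two conditions. By Proposition~\ref{one} and part (1), it is enough to exclude (O2) when there are at least two components. Suppose that $\Sigma$ sandwiches a linear $Z$. Then $X\not\sim Z^{(*)}$, since otherwise there would be one component. If $Z$ is dihedral, we get $X^{(*)}<Z^{(*)}$, contrary to hypothesis. If not, all translates of $Z$ are equivalent. Then one of $X,X^*$ is $\le Z$ and the other is $\le Z^*$, which gives $X\sim Z^{(*)}$ after all.
\end{proof}

\begin{rem}
We check that the hypothesis of \cite[Theorem~9.1]{Las} implies (d) when there are at least two components. That hypothesis says that the $X_j$ are splittings, and that for all $j,k$ the set $X_j$ either crosses every member of $\Sigma(X_k)$ or is sandwiched by $\Sigma(X_k)$. Certainly (O1) fails. Suppose that $A\le Z\le B$, with $Z$ linear and $B\in\Sigma(X_k)$. Since $A$ does not cross $B$, some member of $\Sigma(X_k)$ is $\le A$. So $\Sigma(X_k)$ sandwiches $Z$, and $X_k\sim Z^{(*)}$ by Proposition~\ref{necessary}. Each member of $\Sigma$ then either crosses $X_k$ or is equivalent to $X_k^{(*)}$, so there is only one component.
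\end{rem}

\end{document}
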